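\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\tV}{\widetilde V}
\newcommand{\tC}{\widetilde C}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof for dual quermassintegrals]{A short proof of the Brunn-Minkowski inequality for $q$-th dual quermassintegrals with $0<q\le n+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Li, Wan, and Zhang that the $q$-th dual quermassintegral satisfies the Brunn-Minkowski inequality on unconditional convex bodies for $0<q\le n+1$. First, for $q\le n$, we use the known logarithmic change of variables. Secondly, for $q>n$, we apply the Pr\'ekopa-Leindler inequality to a directional weight shifted by constants, and average over directions. Finally, we obtain the equality case, without any smoothness, from the strict arithmetic-geometric mean inequality. Beyond calculus, the proof needs only the Pr\'ekopa-Leindler inequality, and not its equality conditions.
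\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

For convex bodies $K,L\subset\R^n$, the classical Brunn-Minkowski inequality asserts that
\begin{equation}\label{classical-BM}
 |K+L|^{\frac1n}\ge |K|^{\frac1n}+|L|^{\frac1n},
\end{equation}
with equality exactly for homothetic bodies; see \cite[Theorem 7.1.1]{Sch14}. In Lutwak's dual theory \cite{Lut75}, volume is one member of a family of functionals built from the radial function $\rho_K$. For $q>0$ and a convex body $K$ with the origin in its interior, the $q$-th dual quermassintegral is
\begin{equation}\label{def-dual}
 \tV_q(K)=\frac1n\int_{\bS^{n-1}}\rho_K(u)^q\,du=\frac qn\int_K|x|^{q-n}\,dx .
\end{equation}
Since $\tV_q$ has degree $q$ and $\tV_n$ is the volume, the analogue of \eqref{classical-BM} reads
\begin{equation}\label{BM-dual}
 \tV_q(K+L)^{\frac1q}\ge \tV_q(K)^{\frac1q}+\tV_q(L)^{\frac1q}.
\end{equation}

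Xi and Zhang \cite{XZ22} established \eqref{BM-dual} for $0<q\le1$. Sadovsky and Zhang \cite{SZ25} established it for origin-symmetric bodies and $0<q\le n$, and asked what happens for $q>n$. Li, Wan, and Zhang \cite{LWZ26a} gave counterexamples for $q>n$ in general and for $q>n+2$ under origin symmetry, and derived the symmetric case $q=n+2$ from an inequality of Hadwiger \cite{Had56}. Their main theorem, which we reprove here, concerns unconditional bodies.

\begin{thm}[\cite{LWZ26a}, Theorem 1.6]\label{thm-main}
Let $0<q\le n+1$. Then \eqref{BM-dual} holds for all unconditional convex bodies $K,L\subset\R^n$, with equality if and only if $L=cK$ for some $c>0$.
\end{thm}

\begin{rmk}
In \cite{LWZ26a} the equality case is stated for $C^2_+$ bodies. This restriction is known to be unnecessary \cite{HI26,LWZ26b}, and we do not impose it.
\end{rmk}

The original proof solves a singular Neumann problem and combines a weighted Reilly formula with Hardy inequalities. The shortest route we know in the literature has two parts. For $q<n$, Hu and Ivaki \cite[Theorem 1.3]{HI26} use the Pr\'ekopa-Leindler inequality in logarithmic coordinates, following \cite{BL95,Sar15}. For $n<q\le n+1$, Li, Wan, and Zhang \cite[Lemma 4.3, Corollary 4.4]{LWZ26b} treat all origin-symmetric bodies. They normalize the bodies to equal volume, prove a linear inequality for directional moments by a lifting argument resting on their Theorem 4.1, average over directions, and convert the result into \eqref{BM-dual} by their Proposition 2.1(ii). By longer arguments, Tao \cite{Tao26} in the plane and Hu \cite{Hu26} in all dimensions have since covered the whole symmetric range $n<q\le n+2$, which we do not consider.

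Our proof keeps two ideas from these works: the logarithmic coordinates for $q\le n$, and the averaging of directional moments from \cite{LWZ26b} for $q>n$. For $q\le n$ we claim nothing new. The simplification concerns $q>n$ and has two parts.
\begin{enumerate}
\item We add suitable constants to the directional weight on the two bodies. One application of the Pr\'ekopa-Leindler inequality then gives a bound that is linear in the weight. This removes the lifting, the auxiliary theorem on lifted bodies, the equal-volume normalization, and the conversion step.
\item The averaged bound, \eqref{key} below, involves the ratio of the two volumes, and it is automatically strict when this ratio differs from $1$. The equality case follows in a few lines, with no appeal to the equality conditions of any other geometric or functional inequality.
\end{enumerate}

Section~\ref{sec-2} fixes the notation and states the one result quoted in the proof. Section~\ref{sec-3} treats $0<q\le n$. Section~\ref{sec-4} treats $n<q\le n+1$ and completes the proof of Theorem~\ref{thm-main}. Section~\ref{sec-5} records the resulting uniqueness statement for dual curvature measures.

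\section{Preliminaries}\label{sec-2}

\subsection{Convex bodies and dual quermassintegrals}\

A convex body is a compact convex set with nonempty interior. Its support function $h_K(u)=\max_{x\in K}\langle x,u\rangle$ is additive under Minkowski addition. A set is unconditional if it is preserved by every change of signs of the coordinates. An unconditional convex body is origin-symmetric and satisfies $h_K(u)=h_K(|u_1|,\dots,|u_n|)$. We write $r_+=\max\{r,0\}$ and
\[
 \mu_q(K)=\int_K|x|^{q-n}\,dx,\qquad q>0.
\]
This measure is finite on bounded sets, positive on nonempty open sets, and homogeneous of degree $q$. By \eqref{def-dual}, we may replace $\tV_q$ by $\mu_q$ in \eqref{BM-dual}.

\subsection{The Pr\'ekopa-Leindler inequality}\

\begin{thm}[{\cite[Theorem 7.1.2]{Sch14}}]\label{thm-PL}
Let $0<t<1$, and let $f,g,h:\R^n\to[0,\infty)$ be integrable functions such that $h((1-t)x+ty)\ge f(x)^{1-t}g(y)^t$ for all $x,y\in\R^n$. Then
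\[
 \int_{\R^n}h\ge\Bigl(\int_{\R^n}f\Bigr)^{1-t}\Bigl(\int_{\R^n}g\Bigr)^{t}.
\]
\end{thm}

\section{The range $0<q\le n$ and logarithmic coordinates}\label{sec-3}

The argument of this section is the one of \cite{BL95,Sar15,HI26}. We include it so that the proof is complete.

\begin{prop}\label{prop-low}
Let $0<q\le n$ and $0<t<1$. If $K\ne L$ are unconditional convex bodies, then
\[
 \mu_q((1-t)K+tL)>\mu_q(K)^{1-t}\mu_q(L)^t .
\]
\end{prop}

\begin{proof}
Consider the closed unconditional set
\[
 G=\{z\in\R^n:\langle z,u\rangle\le h_K(u)^{1-t}h_L(u)^t\ \text{ for all }u\in\bS^{n-1}\}.
\]
We have $h_K^{1-t}h_L^t\le(1-t)h_K+th_L$, strictly wherever $h_K\ne h_L$. Thus $G$ is a proper closed subset of the convex body $(1-t)K+tL$, and so $\mu_q(G)<\mu_q((1-t)K+tL)$.

Write $e^x=(e^{x_1},\dots,e^{x_n})$. For $M=K,L,G$, put
\[
 f_M(x)=\one_M(e^x)\,|e^x|^{q-n}e^{x_1+\dots+x_n},
 \qquad\text{so that}\qquad
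 \int_{\R^n}f_M=2^{-n}\mu_q(M).
\]
Let $e^x\in K$, $e^y\in L$, and $z=(1-t)x+ty$. H\"older's inequality gives $|e^z|\le|e^x|^{1-t}|e^y|^t$ and
\[
 \langle e^z,u\rangle
 \le\Bigl(\sum_i|u_i|e^{x_i}\Bigr)^{1-t}\Bigl(\sum_i|u_i|e^{y_i}\Bigr)^{t}
 \le h_K(u)^{1-t}h_L(u)^t .
\]
Hence $e^z\in G$ and, as $q\le n$, we get $f_G(z)\ge f_K(x)^{1-t}f_L(y)^t$. Theorem~\ref{thm-PL} now yields $\mu_q(G)\ge\mu_q(K)^{1-t}\mu_q(L)^t$.
\end{proof}

\section{The range $n<q\le n+1$ and proof of Theorem~\ref{thm-main}}\label{sec-4}

\subsection{Shifting a concave weight}\

\begin{lem}\label{lem-shift}
Let $\phi\ge0$ be continuous and concave on a convex set containing the convex bodies $A$ and $B$. Denote the mean values of $\phi$ on $A$ and $B$ by $a$ and $b$. Then for $0<t<1$,
\[
 \int_{(1-t)A+tB}\phi\,dx\ge|A|^{1-t}|B|^t\bigl((1-t)a+tb\bigr).
\]
\end{lem}

\begin{proof}
Put $m=(1-t)a+tb$ and
\[
 f=(\phi-a+m)_+\one_A,\qquad g=(\phi-b+m)_+\one_B,\qquad h=\phi\,\one_{(1-t)A+tB}.
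\]
Then $\int f\ge m|A|$ and $\int g\ge m|B|$. Whenever $f(x)g(y)>0$, the added constants cancel in the arithmetic mean:
\[
 f(x)^{1-t}g(y)^t\le(1-t)f(x)+tg(y)=(1-t)\phi(x)+t\phi(y)\le h((1-t)x+ty).
\]
Theorem~\ref{thm-PL} gives $\int h\ge m|A|^{1-t}|B|^t$.
\end{proof}

\begin{rmk}
The inequality of Lemma~\ref{lem-shift} is classical. It also follows from Bonnesen's refinement of \eqref{classical-BM} by projection volumes \cite{BF34}, applied to the regions under the graph of $\phi$. The shifts in the proof above were suggested by Hadwiger's device of translating two bodies in opposite directions; see \cite{Had56} and \cite[Section 5]{LWZ26a}.
\end{rmk}

\subsection{Averaging over half-spaces}\

\begin{prop}\label{prop-high}
Let $n<q\le n+1$ and $0<t<1$. Let $K,L$ be origin-symmetric convex bodies, and set $r=|L|/|K|$. Then
\begin{equation}\label{key}
 \mu_q((1-t)K+tL)\ge(1-t)\,r^{t}\mu_q(K)+t\,r^{t-1}\mu_q(L).
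\end{equation}
In particular, if $\mu_q(K)\ge1$ and $\mu_q(L)\ge1$, then $\mu_q((1-t)K+tL)\ge1$, and this is strict when $|K|\ne|L|$.
\end{prop}

\begin{proof}
Let $\alpha=q-n\in(0,1]$ and $u\in\bS^{n-1}$. The function $\phi_u(x)=\langle x,u\rangle_+^\alpha$ is concave on the half-space $H=\{x:\langle x,u\rangle\ge0\}$ and vanishes outside it. By symmetry, $A=K\cap H$ and $B=L\cap H$ have volumes $|K|/2$ and $|L|/2$. Since $(1-t)A+tB\subset(1-t)K+tL$, Lemma~\ref{lem-shift} gives
\[
 \int_{(1-t)K+tL}\phi_u\,dx\ge(1-t)\,r^t\int_K\phi_u\,dx+t\,r^{t-1}\int_L\phi_u\,dx .
\]
The coefficients do not depend on $u$, and $\int_{\bS^{n-1}}\phi_u(x)\,du$ is a positive constant multiple of $|x|^\alpha$ by orthogonal invariance and homogeneity. Integrating in $u$ proves \eqref{key}. The last assertion follows from the arithmetic-geometric mean inequality $(1-t)r^t+tr^{t-1}\ge1$, which is strict for $r\ne1$.
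\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}\

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Dilates give equality by homogeneity. Suppose that $K$ and $L$ are not dilates. Put $a=\mu_q(K)^{1/q}$, $b=\mu_q(L)^{1/q}$, $t=b/(a+b)$, and
\[
 M_s=(1-s)\frac Ka+s\frac Lb,\qquad 0\le s\le1 .
\]
Then $M_0\ne M_1$, $\mu_q(M_0)=\mu_q(M_1)=1$, and $K+L=(a+b)M_t$. So the strict form of \eqref{BM-dual} is the statement $\mu_q(M_t)>1$.

For $q\le n$, this is Proposition~\ref{prop-low}.

For $n<q\le n+1$, choose $s\in(t,1]$ with $|M_s|\ne|M_0|$. If $|M_1|\ne|M_0|$, take $s=1$. Otherwise any $s\in(t,1)$ will do, by Proposition~\ref{prop-low} with $q=n$. Proposition~\ref{prop-high} gives $\mu_q(M_s)\ge1$. Since
\[
 M_t=\Bigl(1-\frac ts\Bigr)M_0+\frac ts\,M_s ,
\]
the strict case of the same proposition gives $\mu_q(M_t)>1$.
\end{proof}

\begin{rmk}
For $q>n$, unconditionality was used only to choose $s$. For origin-symmetric bodies, the equality case of \eqref{classical-BM} serves the same purpose. The proof therefore also recovers \cite[Corollary 4.4]{LWZ26b}: for $n<q\le n+1$, Theorem~\ref{thm-main} holds for all origin-symmetric convex bodies.
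\end{rmk}

\section{Uniqueness consequences}\label{sec-5}

Let $\tC_q(K,\cdot)$ be the dual curvature measure of Huang, Lutwak, Yang, and Zhang, and put $d\tC_{1,q}(K,\cdot)=h_K^{-1}\,d\tC_q(K,\cdot)$. For convex bodies with the origin in their interiors, \cite[Section 4]{HLYZ16} gives
\begin{equation}\label{variation}
 \frac{d}{dt}\Big|_{t=0^+}\tV_q(K+tL)=q\int_{\bS^{n-1}}h_L\,d\tC_{1,q}(K,\cdot).
\end{equation}
Taking $L=K$ shows that $\int h_K\,d\tC_{1,q}(K,\cdot)=\tV_q(K)$. The standard argument, used in \cite[Section 8]{LWZ26a} for $C^2_+$ bodies, now applies without smoothness.

\begin{cor}
Let $0<q\le n+1$, and let $K,L$ be unconditional convex bodies with $\tC_{1,q}(K,\cdot)=\tC_{1,q}(L,\cdot)$. Then $K$ and $L$ are dilates, and $K=L$ if $q\ne1$.
\end{cor}

\begin{proof}
Put $a=\tV_q(K)^{1/q}$ and $b=\tV_q(L)^{1/q}$. By assumption, $\int h_L\,d\tC_{1,q}(K,\cdot)=b^q$. The function $F(t)=\tV_q(K+tL)^{1/q}$ is concave on $[0,1]$ by Theorem~\ref{thm-main}. If $K$ and $L$ are not dilates, then \eqref{variation} gives
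\[
 a^{1-q}b^q=F'(0)\ge F(1)-F(0)>b,
\]
that is, $b^{q-1}>a^{q-1}$. Exchanging $K$ and $L$ gives the opposite inequality, a contradiction. Hence $L=cK$ for some $c>0$. The identity $\int h_L\,d\tC_{1,q}(K,\cdot)=b^q$ becomes $ca^q=c^qa^q$, so $c=1$ when $q\ne1$.
\end{proof}

\end{document}
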